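\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathbb B}
\newcommand{\nn}{\mathbf n}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Support theorems for the stochastic wave equation in dimension three:
general covariances and the critical modulus of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the three-dimensional stochastic wave equation with Lipschitz
coefficients and non-null initial conditions, driven by a Gaussian noise that is
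white in time and homogeneous in space. For every non-negative spatial covariance,
we show that the solution is H\"older continuous up to the optimal exponent, which
depends only on the growth of the spectral measure. In the same range of exponents
we prove a support theorem, provided that the noise is non-degenerate or that the
diffusion coefficient has a locally Lipschitz derivative. For the Riesz kernel
$|x|^{-\beta}$ we reach the endpoint. The solution has the modulus of continuity
$r^{1-\beta/2}\sqrt{\log(1/r)}$, and the support theorem holds for all Lipschitz
coefficients in precisely those separable modulus spaces that carry the solution of
the linear equation.

\medskip\noindent
\textit{Keywords:} approximating schemes; modulus of continuity; stochastic wave
equation; support theorem.
\end{abstract}

\section{Introduction}

This article concerns the topological support of the law of the solution to
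\begin{equation}\label{spde}
\Big(\frac{\partial^2}{\partial t^2}-\Delta\Big)u=\sigma(u)\dot M+b(u),
\qquad u(0,\cdot)=v_0,\quad \frac{\partial u}{\partial t}(0,\cdot)=\tilde v_0,
\end{equation}
on $[0,T]\times\R^3$. Delgado-Vences and Sanz-Sol\'e \cite{DS16} identified this
support, in H\"older norm, when $\sigma$ is affine and the covariance of the noise
is a Riesz kernel. We treat Lipschitz coefficients and general covariances. For the
Riesz kernel, we also determine exactly how strong the norm may be.

The centred Gaussian noise $M$ is white in time. Its spatial covariance is a
non-zero, non-negative and non-negative definite tempered measure $f$ on $\R^3$,
with spectral measure $\mu$. Let $\HH$ be the Hilbert space generated by the real
functions of $\mathcal C_c^\infty(\R^3)$ and the product
\[
\langle\varphi,\psi\rangle_\HH=\int\varphi(y)(f\star\psi)(y)\,dy
=\int\mathcal F\varphi(\xi)\overline{\mathcal F\psi(\xi)}\,\mu(d\xi),
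\]
where $\star$ is spatial convolution, and set $\HH_T=L^2([0,T];\HH)$. We fix an
orthonormal basis $(e_j)\subset\mathcal C_c^\infty(\R^3)$ of $\HH$ and identify $M$
with a sequence of independent Brownian motions $(W_j)$. The filtration
$(\mathcal G_t)$ satisfies the usual conditions. Define
\begin{equation}\label{gstar}
\gamma_*=\sup\Big\{\gamma\in(0,1):\int\frac{\mu(d\xi)}{(1+|\xi|^2)^{1-\gamma}}<\infty\Big\}.
\end{equation}
We always assume that the set in \eqref{gstar} is not empty. For the Riesz kernel
$f(x)=|x|^{-\beta}$, $\beta\in(0,2)$, one has $\mu(d\xi)=c|\xi|^{\beta-3}d\xi$ and
$\gamma_*=(2-\beta)/2$.

For $t>0$, the fundamental solution $G(t)$ is $t$ times the uniform probability on
the sphere of radius $t$. We put $G(t)=0$ for $t\le0$. Given a predictable field
$Z$, let $\Psi_Z(t,x)$ be the $\HH_T$-valued random variable
$s\mapsto G(t-s,x-*)Z(s,*)$, and set
\begin{align}
\I(Z)(t,x)&=\sum_j\int_0^T\langle\Psi_Z(t,x)(s),e_j\rangle_\HH\,W_j(ds),\nonumber\\
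\J(Z)(t,x)&=\int_0^t(t-s)\int_{S^2}Z(s,x+(t-s)\nn)\,d\nn\,ds.\label{J}
\end{align}
Here $d\nn$ is the uniform probability on $S^2$. Both fields vanish for $t\le0$. A
solution of \eqref{spde} is a predictable field with bounded second moments such
that
\begin{equation}\label{mild}
u=X^0+\I(\sigma(u))+\J(b(u)),\qquad X^0(t)=\partial_tG(t)\star v_0+G(t)\star\tilde v_0 .
\end{equation}
It exists and is unique when $\sigma,b$ are Lipschitz and $X^0$ is bounded and
continuous \cite{Da99,DQ11}. For $h\in\HH_T$, the function $\Phi^h$ is defined by
\begin{equation}\label{skel}
\Phi^h=X^0+\langle\Psi_{\sigma(\Phi^h)},h\rangle_{\HH_T}+\J(b(\Phi^h)).
\end{equation}

A \emph{modulus} is a continuous non-decreasing function $\omega$ on $[0,\infty)$
that vanishes only at $0$. For a function $g$ on a compact set $Q$, let
\[
\|g\|_\omega=\sup_Q|g|+\sup_{\zeta\ne\zeta'}\frac{|g(\zeta)-g(\zeta')|}{\omega(|\zeta-\zeta'|)}.
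\]
We write $\mathcal C^\omega(Q)$ for the space where this norm is finite, and
$\EE^\omega(Q)$ for the subspace where the quotient tends to $0$ uniformly as
$|\zeta-\zeta'|\to0$. The latter is a separable Banach space. For
$\omega(r)=r^\rho$ we write $\mathcal C^\rho$ and $\EE^\rho$.

We use the following assumptions.
\begin{itemize}
\item[(h1)] The functions $\sigma$ and $b$ are Lipschitz continuous.
\item[(h2)] $X^0$ is bounded and locally H\"older continuous of order
$\gamma_0\in(0,1]$ on $[0,T]\times\R^3$.
\item[(h3)] At least one of the following holds:
\begin{itemize}
\item[(a)] the noise is \emph{non-degenerate}, meaning that no non-zero
distribution with compact support has a Fourier transform vanishing on the support
of $\mu$;
\item[(b)] $\sigma$ has a locally Lipschitz derivative.
\end{itemize}
\end{itemize}
By Kirchhoff's formula, (h2) holds if $v_0\in\mathcal C^2$, the functions
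$v_0,\nabla v_0,\tilde v_0$ are bounded, and $\tilde v_0$ is $\gamma_0$-H\"older.
The zero set of a non-zero entire function is Lebesgue-null in $\R^3$. Hence (h3)(a)
holds whenever the support of $\mu$ has positive Lebesgue measure. This covers the
Riesz, Bessel and fractional kernels, and every integrable $f$.

\begin{theorem}\label{main}
Assume \textup{(h1)} and \textup{(h2)}. Let $K\subset\R^3$ be compact and
$0<\rho<\gamma_0\wedge\gamma_*$.
\begin{itemize}
\item[\textup{(i)}] Almost surely, $u\in\EE^\rho([0,T]\times K)$.
\item[\textup{(ii)}] Under \textup{(h3)}, the support of the law of $u$ in
$\EE^\rho([0,T]\times K)$ is the closure of $\{\Phi^h:h\in\HH_T\}$.
\item[\textup{(iii)}] The exponent $\gamma_*$ is optimal for every $f$. If
$\sigma=1$, $b=0$, $X^0=0$ and $K$ has interior points, then
$\PP(u\in\mathcal C^{\rho'}([0,T]\times K))=0$ for all $\rho'>\gamma_*$.
\end{itemize}
\end{theorem}

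For the Riesz kernel there is a complete answer in the scale of modulus spaces. Put
$\kappa=(2-\beta)/2$, and let $\omega_\beta$ be a modulus equal to
$r^\kappa\sqrt{\log(1/r)}$ near $0$.

\begin{theorem}\label{riesz}
Let $f(x)=|x|^{-\beta}$ with $\beta\in(0,2)$. Assume \textup{(h1)}, and
\textup{(h2)} with $\gamma_0\ge\kappa$. Let $K$ be compact and let $\omega$ be a
modulus.
\begin{itemize}
\item[\textup{(i)}] Almost surely, $u\in\mathcal C^{\omega_\beta}([0,T]\times K)$.
\item[\textup{(ii)}] If $\omega_\beta(r)/\omega(r)\to0$ as $r\to0$, the support of
the law of $u$ in $\EE^\omega([0,T]\times K)$ is the closure of
$\{\Phi^h:h\in\HH_T\}$.
\item[\textup{(iii)}] Otherwise, $\PP(u\in\EE^\omega([0,T]\times K))=0$ when
$\sigma=1$, $b=0$, $X^0=0$ and $K$ has interior points.
\end{itemize}
\end{theorem}

Support theorems go back to Stroock and Varadhan \cite{SV72}. For \eqref{spde} with
the Riesz kernel, the case of null initial conditions is in \cite{DS14}, and that of
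non-null initial conditions and affine $\sigma$ is in \cite{DS16}. The closest work
is the preprint \cite{De18}. It states the support theorem for Lipschitz $\sigma$,
under integral conditions on $f$ and on its first and second differences, and its
range of exponents depends on these conditions. All three papers use H\"older norms
of order below $\gamma_*$, on $[t_0,T]\times K$ with $t_0>0$.

The conditions in \cite{De18} are those under which Hu, Huang and Nualart
\cite{HHN14} extended the regularity theorem of Dalang and Sanz-Sol\'e \cite{DaS09};
see \cite{HT26} for a recent use. In \cite{HHN14}, spatial regularity is also derived
from the integrability in \eqref{gstar}, but only if $|\xi|^{2\gamma}\mu(d\xi)$ has
a non-negative Fourier transform. Theorem~\ref{main}(i) needs none of these
conditions. For example, let $f(x)=\prod_i|x_i|^{2H_i-2}$ with $H_i\in(1/2,1)$, so
that $\gamma_*=H_1+H_2+H_3-2$. The exponent obtained in \cite{HHN14} in the variable
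$x_i$ is limited by $\min(\gamma_*,H_i-1/2)$, and the authors ask whether the
nonlinearity is responsible for the second restriction. Theorem~\ref{main} shows
that it is not.

The modulus $\omega_\beta$ was found for the linear equation by Lee and Xiao
\cite{LX19}. To our knowledge, Theorem~\ref{riesz}(i) is new for multiplicative
noise. Support theorems in modulus spaces were proved for diffusions in
\cite{GNS95}.

Two cases are left open. Theorem~\ref{main}(ii) does not apply when the noise is
degenerate and $\sigma$ is merely Lipschitz; a constant $f$, which \cite{De18}
allows, is such a noise. Also, the borderline $\rho=\gamma_*$ is analysed only for
the Riesz kernel.

We follow the approximation method of \cite{AKS93,MS94}, with three new ingredients.
First, we transfer increments of $G$ to the autocorrelation of the integrand, whereas
\cite{DaS09,HHN14} transfer them to $f$. No regularity of $f$ is then needed
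(Lemma~\ref{key}). Second, for non-degenerate noise we mollify the whole forcing
term $\sigma(u)\dot M$ instead of the noise. This avoids the H\"older estimates of
differences $\sigma(X)-\sigma(X')$ which force $\sigma$ to be affine in \cite{DS16}.
Third, we show that quadratic means of increments over light cones carry no
logarithmic factor (Proposition~\ref{cone}), and this leads to the critical modulus.

Section~\ref{s2} contains the approximation theorem and the regularity estimates.
The support is characterized in Section~\ref{s3}. Section~\ref{s4} collects
auxiliary lemmas and the proof of optimality.

\section{Approximations of the wave equation}\label{s2}

We work in one of two settings.
\begin{itemize}
\item[] \emph{Case I} (Theorem~\ref{main}). Here $\omega(r)=r^\rho$. We fix
$\alpha_0\in(\rho,\gamma_0\wedge\gamma_*)$ and set $\omega_1(r)=r^{\alpha_0}$.
\item[] \emph{Case II} (Theorem~\ref{riesz}). Here $f$ is the Riesz kernel,
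$\gamma_0\ge\kappa$, $\omega_\beta=o(\omega)$ and $\omega_1=\omega_\beta$.
\end{itemize}
In this section the coefficients may depend on the space variable. We write $A(X)$
for the field $(s,y)\mapsto A(y,X(s,y))$. The original equation is reduced to the
following situation in Section~\ref{s3}.

\medskip\noindent\textbf{Hypothesis (H).} There is a closed ball $\BB\subset\R^3$
such that:
\begin{itemize}
\item[(H1)] $X^0$ is $\gamma_0$-H\"older on $[0,T]\times\R^3$ and vanishes for
$x\notin\BB$;
\item[(H2)] $A,B,\sigma,b:\R^3\times\R\to\R$ are bounded and Lipschitz, and vanish
when the space variable is outside $\BB$;
\item[(H3)] $k$ is a \emph{control}, that is, a predictable field on
$[0,T]\times\BB$ such that $\sup_s\|k(s,\cdot)\|_{\omega_1}$ is bounded by a
deterministic constant.
\end{itemize}

Let $\vartheta$ be a smooth probability density with compact support in
$(0,1)\times\{|y|<1\}$, and let $\vartheta_\delta=\delta^{-4}\vartheta(\cdot/\delta)$.
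Space-time convolution is denoted by $*$, and $\vartheta_0*g=g$. For
$\delta\in[0,1]$ we consider
\begin{equation}\label{eq}
X=X^0+\I(A(X))+\vartheta_\delta*\I(B(X))+\J\big(\sigma(X)k+b(X)\big).
\end{equation}
All terms are supported in a fixed compact cylinder $Q\subset[0,T]\times\R^3$, on
which the norms of paths are taken. Constants, including those implicit in
$\lesssim$, may depend on $T$, $f$, the exponents and the bounds in (H). They never
depend on $\delta$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, with $p\ge2$.

\begin{theorem}\label{approx}
Let $X_n$ solve \eqref{eq} with data $(A_n,B_n,k_n,\delta_n)$ that satisfy
\textup{(H)} with common bounds. Suppose that $\delta_n\to0$, the value $0$ being
allowed, and that $A_n\to A$, $B_n\to B$, $k_n\to k$ uniformly in all variables.
Then $X_n$ converges in probability in $\EE^\omega(Q)$ to the solution $X$ of
\eqref{eq} with data $(A,B,k,0)$.
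\end{theorem}

This will be deduced from the next two results.

\begin{theorem}\label{moments}
Under \textup{(H)}, equation \eqref{eq} has a unique solution. Let
$\alpha<\gamma_0\wedge\gamma_*$ be such that $k(s,\cdot)$ is uniformly bounded in
$\mathcal C^\alpha(\BB)$. Then, for every $p$,
\[
\|X(\zeta)-X(\zeta')\|_p\lesssim|\zeta-\zeta'|^\alpha,\qquad\zeta,\zeta'\in Q.
\]
\end{theorem}

\begin{theorem}\label{critical}
Assume \textup{(H)} in Case II. Then $\PP(\|X\|_{\omega_\beta}>R)\to0$ as
$R\to\infty$, uniformly in $\delta$ and in the data with given bounds.
\end{theorem}

\subsection{Moments of increments}

Fix $0<\alpha<\gamma<\gamma_*$. We write $D_zg(y)=g(y+z)-g(y)$, and $\tau_z\nu$ for
the translate by $z$ of a measure $\nu$. For a random field $Z$ on $\R^3$, set
\[
\tn Z=\sup_y\|Z(y)\|_p+\sup_{y,\,z\ne0}|z|^{-\alpha}\|D_zZ(y)\|_p .
\]
Since $\mathcal FG(s)(\xi)=\sin(s|\xi|)/|\xi|$, we have, for $s$ in any bounded
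interval,
\begin{equation}\label{G}
\|G(s)\|_\HH\lesssim s^\gamma .
\end{equation}
When bounding $\HH$-norms of measures, we may assume that $f$ is a continuous
function. Indeed, replacing $\mu$ by $e^{-\varepsilon|\xi|^2}\mu$ preserves
\eqref{G} and the positivity of $f$, and one then lets $\varepsilon\downarrow0$. In
that case $\|\nu\|_\HH^2=\iint f(y-y')\nu(dy)\nu(dy')$, and Minkowski's inequality
gives
\begin{equation}\label{GZ}
\|G(s,x-*)Z\|_{L^p(\Omega;\HH)}\lesssim s^\gamma\sup_y\|Z(y)\|_p .
\end{equation}
As in \cite{DaS09,HHN14}, we use the elementary identities
\begin{gather}
G(s)\star G(s)=\frac{1_{\{|w|<2s\}}}{8\pi|w|}\,dw,\label{GG}\\
[G(s,x+z-*)-G(s,x-*)]Z=(\tau_z-1)\big(G(s,x-*)Z\big)+\tau_z\big(G(s,x-*)D_zZ\big).\label{split}
\end{gather}

\begin{lemma}\label{key}
For $0<s\le T$ and $x,z\in\R^3$,
\[
\big\|[G(s,x+z-*)-G(s,x-*)]Z\big\|_{L^p(\Omega;\HH)}\lesssim s^{\gamma-\alpha}|z|^\alpha\tn Z .
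\]
\end{lemma}

\begin{proof}
We may take $x=0$ and $\tn Z=1$. Put $r=|z|$. For $r\ge s$ the claim follows from
\eqref{GZ}, so let $r<s$. The last term of \eqref{split} is $O(s^\gamma r^\alpha)$,
again by \eqref{GZ}. It remains to bound $(\tau_z-1)(G(s)Z)$.

\emph{Step 1: smooth integrands.} Let $r\le\ell\le s$, and let $Y$ be a smooth random
field with $\|\nabla^jY(y)\|_p\le\ell^{-j}$ for $j=0,1,2$. We prove that
\begin{equation}\label{smooth}
\|(\tau_z-1)(G(s)Y)\|_{L^p(\Omega;\HH)}\lesssim\theta^\gamma,\qquad\theta:=rs/\ell\in[r,s].
\end{equation}
Take a fixed finite partition of unity on $S^2$ and dilate it by $s$. Since
$\ell\le s$, this reduces the claim to fields $Y$ whose support has diameter at most
$s/2$.

Let $\Theta$ be the density of the image of $(G(s)Y)\otimes(G(s)Y)$ under
$(y,y')\mapsto y-y'$. Then
\begin{equation}\label{auto}
\|(\tau_z-1)(G(s)Y)\|_\HH^2=\int f(w)\big[2\Theta(w)-\Theta(w+z)-\Theta(w-z)\big]\,dw .
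\end{equation}
Given the difference $w$ of two independent uniform points of the sphere, their
midpoint is uniform on a circle orthogonal to $w$. Together with \eqref{GG}, this
gives, for $0<|w|<2s$,
\[
\Theta(w)=\frac1{16\pi^2|w|}\int_0^{2\pi}Y(y_+)Y(y_-)\,d\phi,\qquad
y_\pm=\pm\frac w2+\sqrt{s^2-\frac{|w|^2}4}\,\big(\nn_1\cos\phi+\nn_2\sin\phi\big),
\]
where $(\nn_1,\nn_2)$ is any orthonormal basis of $w^\perp$. Locally we choose this
basis as a smooth function of $w/|w|$. Then $|\nabla_w^jy_\pm|\lesssim s|w|^{-j}$
for $j=1,2$ and $0<|w|\le s$. Moreover $\Theta(w)=0$ for $|w|>s/2$. Thus $\Theta$ is
of class $\mathcal C^2$ away from the origin, and the chain rule yields
\[
\|\Theta(w)\|_{p/2}\lesssim|w|^{-1},\qquad
\|\nabla^2\Theta(w)\|_{p/2}\lesssim(s/\ell)^2|w|^{-3}.
\]
By \eqref{GG}, the Cauchy--Schwarz inequality and \eqref{G}, for bounded $a$ and any
$z'\in\R^3$,
\begin{equation}\label{frost}
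\int_{|w|<a}\frac{f(w+z')}{|w|}\,dw=8\pi\langle\tau_{z'}G(a/2),G(a/2)\rangle_\HH\lesssim a^{2\gamma}.
\end{equation}
On $\{|w|<2\theta\}$ we bound the three terms of \eqref{auto} separately. By
\eqref{frost} with $a=3\theta$, they contribute $O(\theta^{2\gamma})$ in $L^{p/2}$.
For $|w|\ge2\theta$, the bracket in \eqref{auto} is $O(\theta^2|w|^{-3})$ in
$L^{p/2}$, and it vanishes for $|w|>2s$. By \eqref{frost}, the dyadic shells
contribute at most
$C\sum_{j\ge1}\theta^2(2^j\theta)^{2\gamma-2}\lesssim\theta^{2\gamma}$, because
$\gamma<1$. This proves \eqref{smooth}.

\emph{Step 2: summation over scales.} Let $\ell_j=2^{-j}s$, and choose $J$ with
$r\le\ell_J<2r$. Let $Z_j$ be the mollification of $Z$ at scale $\ell_j$ by a fixed
kernel in $\mathcal C_c^\infty$. For $i=0,1,2$ and $1\le j\le J$,
\[
\|\nabla^iZ_0(y)\|_p\lesssim s^{-i},\qquad
\|\nabla^i(Z_j-Z_{j-1})(y)\|_p\lesssim\ell_j^{\alpha-i},\qquad
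\|(Z-Z_J)(y)\|_p\lesssim r^\alpha .
\]
Apply \eqref{smooth} to $Z_0$ and to each $Z_j-Z_{j-1}$, and \eqref{GZ} to $Z-Z_J$.
Since $\alpha<\gamma$, we obtain
\[
\|(\tau_z-1)(G(s)Z)\|_{L^p(\Omega;\HH)}\lesssim
r^\gamma+\sum_{j=1}^J\ell_j^\alpha\Big(\frac{rs}{\ell_j}\Big)^\gamma+s^\gamma r^\alpha
\lesssim s^{\gamma-\alpha}r^\alpha .\qedhere
\]
\end{proof}

For an orthogonal projection $\Pi$ of $\HH$, let $\I^\Pi(Z)$ be defined as $\I(Z)$
with $\Psi_Z$ replaced by $\Pi\Psi_Z$. Burkholder's inequality, \eqref{GZ} and
Lemma~\ref{key} give the first of the bounds
\begin{equation}\label{space}
\tn{\I^\Pi(Z)(t)}^2\lesssim\int_0^t(t-s)^{2(\gamma-\alpha)}\tn{Z(s)}^2ds,\qquad
\tn{\J(Z)(t)}\le\int_0^t(t-s)\tn{Z(s)}\,ds .
\end{equation}
The second is immediate from \eqref{J}. Lemma~\ref{time} and \eqref{J} then give,
for $t,t'\le T$,
\begin{equation}\label{timeinc}
\|\I^\Pi(Z)(t,x)-\I^\Pi(Z)(t',x)\|_p+\|\J(Z)(t,x)-\J(Z)(t',x)\|_p
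\lesssim|t-t'|^\alpha\sup_s\tn{Z(s)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{moments}]
Let $X^m$ be the Picard iterates, starting from $X^0$. Convolution with
$\vartheta_\delta$ is an average of translates towards the past, so it does not
increase $\sup_{s\le t}\tn{\,\cdot\,(s)}$. By \eqref{space}, the functions
$\Gamma_m(t)=\sup_{s\le t}\tn{X^m(s)}^2$ satisfy
\[
\Gamma_{m+1}(t)\le C+C\int_0^t\Gamma_m(s)\,ds .
\]
They are therefore bounded uniformly in $m$. By \eqref{timeinc}, the iterates
satisfy the asserted inequality uniformly in $m$; in particular they have continuous
adapted versions. By \eqref{GZ}, the usual argument shows that they converge in
$L^p(\Omega)$, uniformly on $Q$, and that the solution is unique. The inequality
passes to the limit.
\end{proof}

\begin{remark}\label{unb}
For $k=0$, this proof does not use that the coefficients are bounded or vanish
outside $\BB$. It therefore applies to \eqref{mild} when $X^0$ is bounded and
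globally $\gamma_0$-H\"older.
\end{remark}

\subsection{The critical modulus}

Throughout this subsection we are in Case II. For $\zeta=(t,x)$ and a field $Y$,
define the seminorm
\[
N_\zeta(Y)=\Big(\int_0^ta^{2\kappa}\int_{S^2}|Y(t-a,x+a\nn)|^2\,d\nn\,da\Big)^{1/2},
\]
with $N_\zeta=0$ for $t\le0$. We use the Sobolev spaces $W^{\lambda,2}(\R^3)$ and the
standard trace inequality, scaled to a sphere of radius $a$:
\begin{equation}\label{trace}
\int_{S^2}|g(x+a\nn)|^2d\nn\lesssim a^{2\lambda-3}\|g\|_{W^{\lambda,2}}^2,\qquad\tfrac12<\lambda<\tfrac32 .
\end{equation}

\begin{proposition}\label{cone}
Let $X$ solve \eqref{eq}. There are constants $C,c>0$ such that, for all $p$, all
$\zeta$ and $0<|z|\le1$,
\begin{equation}\label{P}
\big\|\big(N_\zeta(D_zX)-C|z|^\kappa\big)^+\big\|_p\le C_p|z|^{\kappa+c}.
\end{equation}
\end{proposition}

\begin{proof}
Property \eqref{P} holds for $X^0$. It is stable under sums and, by convexity, under
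convolution with $\vartheta_\delta$. By Theorem~\ref{moments}, it is thus enough to
prove it for $\I(Z)$ and $\J(Z)$ when $Z$ has the following properties: it is bounded
by a constant, it is supported in $[0,T]\times\BB$, and $\sup_s\tn{Z(s)}\lesssim1$
for all $p$ and all $\alpha<\kappa$.

\emph{Step 1: smooth terms.} Choose $\lambda\in(\max(\kappa,1-\kappa),1)$ and
$\alpha'\in(\kappa+\lambda-1,\kappa)$. Then $\eta:=1+\alpha'-\lambda$ lies in
$(\kappa,1)$. We have
$\|D_zg\|_{W^{\lambda,2}}\lesssim|z|^\eta\|g\|_{W^{1+\alpha',2}}$, and
$a^{2\kappa+2\lambda-3}$ is integrable at $0$. Hence \eqref{trace} gives
\begin{equation}\label{sob}
\|N_\zeta(D_zY)\|_p\lesssim|z|^\eta\sup_s\big\|\,\|Y(s)\|_{W^{1+\alpha',2}}\big\|_p .
\end{equation}
By the description of $W^{\alpha',2}$ through differences and Minkowski's inequality,
$\|Z(s)\|_{W^{\alpha',2}}$ has bounded moments. Convolution with $G(t-s)$ maps
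$W^{\alpha',2}$ boundedly into $W^{1+\alpha',2}$. So \eqref{sob} proves \eqref{P}
for $\J(Z)$.

Fix $\varepsilon>0$ with $\eta-2\varepsilon>\kappa$, and put
$\Lambda=|z|^{-\varepsilon}$. Let $\Pi$ be the projection of $\HH$ with Fourier
multiplier $1_{\{|\xi|\le\Lambda\}}$. We view $\I^\Pi(Z)(t)$ as a stochastic integral
with values in $W^{1+\alpha',2}$. The squared Hilbert--Schmidt norm of its integrand
is
\[
\int_{|\xi|\le\Lambda}\big\|G(t-s)\star\big(Z(s)e^{-i\xi\cdot}\big)\big\|_{W^{1+\alpha',2}}^2\,\mu(d\xi)
\lesssim\Lambda^{\beta+2\alpha'}\|Z(s)\|_{W^{\alpha',2}}^2
\le\Lambda^4\|Z(s)\|_{W^{\alpha',2}}^2 .
\]
Burkholder's inequality and \eqref{sob} give
$\|N_\zeta(D_z\I^\Pi(Z))\|_p\lesssim|z|^{\eta-2\varepsilon}$.

\emph{Step 2: high frequencies.} Write $D_z\I^{1-\Pi}(Z)=U+V$, where $U$ and $V$ come
from the first and second terms of \eqref{split}. The projection $\Pi$ commutes with
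translations. By Lemma~\ref{R}(c),
\[
\|V(\zeta)\|_p\lesssim\Lambda^{-\kappa}|z|^\alpha=|z|^{\alpha+\varepsilon\kappa}.
\]
The same bound holds for $\|N_\zeta(V)\|_p$, and the exponent exceeds $\kappa$ if
$\alpha$ is close enough to $\kappa$.

To treat $U$, fix $\zeta=(t,x)$ and $a\in(0,t)$. The function
$\nn\mapsto U(t-a,x+a\nn)$ is the terminal value of the $L^2(S^2)$-valued martingale
\[
m_s(\nn)=\sum_j\int_0^s\big\langle(1-\Pi)(\tau_z-1)\big(G(t-a-s',x+a\nn-*)Z(s')\big),e_j\big\rangle_\HH\,W_j(ds'),
\quad s\le t-a .
\]
We apply Lemma~\ref{R}(a) pathwise, which is possible because $Z$ is bounded. It
shows that the scalar quadratic variation of $m$ is at most $C|z|^{2\kappa}$, with a
deterministic constant. Therefore
$\|\sup_s\|m_s\|_{L^2(S^2)}\|_p\lesssim|z|^\kappa$, and It\^o's formula gives
\[
\|m_{t-a}\|_{L^2(S^2)}^2\le C|z|^{2\kappa}+2\int_0^{t-a}\langle m_s,dm_s\rangle .
\]
By Lemma~\ref{R}(d), the last integral has quadratic variation at most
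$Ca^{-1}|z|^{2\kappa+\beta\wedge1}\sup_s\|m_s\|_{L^2(S^2)}^2$. Its $L^p$ norm is thus
$O(a^{-1/2}|z|^{2\kappa+(\beta\wedge1)/2})$. Multiplying by $a^{2\kappa}$ and
integrating in $a$, we obtain
\[
\big\|\big(N_\zeta(U)-C|z|^\kappa\big)^+\big\|_p\lesssim|z|^{\kappa+(\beta\wedge1)/4}.
\]
Adding the bounds for $D_z\I^\Pi(Z)$, $V$ and $U$ proves \eqref{P} for $\I(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{critical}]
\emph{Step 1.} We show that
\[
\Xi=\sup_\zeta\ \sup_{0<|z|\le1}|z|^{-\kappa}N_\zeta(D_zX)
\]
has bounded moments. The map $(\zeta,z)\mapsto N_\zeta(D_zX)$ vanishes for $\zeta$
outside a fixed compact set. It is H\"older continuous of order $\kappa/2$, with
constant $O(\|X\|_{\mathcal C^{\kappa/2}})$. This constant has bounded moments, by
Theorem~\ref{moments} and Kolmogorov's criterion.

For $2^{-n-1}<|z|\le2^{-n}$, approximate $(\zeta,z)$ by a point of a net of mesh
$2^{-2n}$ in the same region. The error is
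$O(2^{-n\kappa}\|X\|_{\mathcal C^{\kappa/2}})$, and the net has $O(2^{14n})$ points.
By \eqref{P}, the maximum over the net of
$2^{n\kappa}(N_\zeta(D_zX)-C|z|^\kappa)^+$ has $L^p$ norm $O(2^{14n/p-cn})$. This is
summable in $n$ when $p$ is large, which proves the claim.

\emph{Step 2.} Let $Z=A(X)$ or $Z=B(X)$. Then $Z$ is bounded and
$|D_zZ|\lesssim|z|+|D_zX|$. By \eqref{split} and Lemma~\ref{R}(a),(b), applied
pathwise,
\[
\|\Psi_Z(t,x+z)-\Psi_Z(t,x)\|_{\HH_T}\lesssim|z|^\kappa+N_{(t,x)}(D_zZ)\lesssim(1+\Xi)|z|^\kappa .
\]
Lemma~\ref{time}, also applied pathwise, extends this to
\[
\|\Psi_Z(\zeta)-\Psi_Z(\zeta')\|_{\HH_T}\lesssim(1+\Xi)|\zeta-\zeta'|^\kappa .
\]
The square of the left side is the quadratic variation of the martingale whose
terminal value is $\I(Z)(\zeta)-\I(Z)(\zeta')$. Let $\zeta,\zeta'$ be neighbours in
the $n$-th dyadic grid of a box containing $Q$. The exponential martingale inequality
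gives
\[
\PP\big(|\I(Z)(\zeta)-\I(Z)(\zeta')|>L(1+R)2^{-n\kappa}\sqrt n,\ \Xi\le R\big)\le2e^{-c'L^2n}.
\]
There are $O(2^{4n})$ such pairs. Hence the sum of these probabilities over all pairs
and all $n\ge1$ tends to $0$ as $L\to\infty$. Since
$\sum_{j\ge n}2^{-j\kappa}\sqrt j\lesssim2^{-n\kappa}\sqrt n$, chaining shows that
$\|\I(Z)\|_{\omega_\beta}$ is bounded in probability. The same then holds for
$\vartheta_\delta*\I(Z)$.

\emph{Step 3.} Let $F=\sigma(X)k+b(X)$. By Step 2,
$Y:=\|X-\J(F)\|_{\omega_\beta}$ is bounded in probability. By \eqref{J} and (H3),
for $|z|\le1$,
\[
\sup_x|D_zX(t,x)|\lesssim(1+Y)\,\omega_\beta(|z|)+\int_0^t\sup_x|D_zX(s,x)|\,ds .
\]
By Gronwall's lemma, the spatial increments of $X$, and hence those of $F$, are
$O((1+Y)\omega_\beta)$. Formula \eqref{J} then gives
$\|\J(F)\|_{\omega_\beta}\lesssim1+Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
Let $\varepsilon_n$ be the uniform distance between $(A_n,B_n,k_n)$ and $(A,B,k)$.
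By \eqref{space} and \eqref{timeinc}, the field
$\vartheta_{\delta_n}*\I(B(X))-\I(B(X))$ is $O(\delta_n^\alpha)$ in $L^2(\Omega)$ for
some $\alpha>0$. By \eqref{GZ}, the function
$\Gamma_n(t)=\sup_{s\le t,\,x}\|(X_n-X)(s,x)\|_2^2$ therefore satisfies
\[
\Gamma_n(t)\lesssim\varepsilon_n^2+\delta_n^{2\alpha}+\int_0^t\Gamma_n(s)\,ds .
\]
Hence $\Gamma_n(T)\to0$.

Let $\omega_2(r)=r^{(\rho+\alpha_0)/2}$ in Case I and $\omega_2=\omega_\beta$ in Case
II. By Theorem~\ref{moments} and Kolmogorov's criterion, or by
Theorem~\ref{critical}, the norms $\|X_n-X\|_{\omega_2}$ are bounded in probability.
Pointwise convergence thus implies uniform convergence on $Q$, in probability. We
conclude with the inequality
\begin{equation}\label{interp}
\|g\|_\omega\le\Big(1+\frac2{\omega(r)}\Big)\sup_Q|g|
+\|g\|_{\omega_2}\sup_{0<r'\le r}\frac{\omega_2(r')}{\omega(r')},\qquad r>0 .\qedhere
\end{equation}
\end{proof}

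\section{Characterization of the support}\label{s3}

\subsection{Reductions}\label{red}

We begin with \eqref{skel}. By the Cauchy--Schwarz inequality, the term containing
$h$ obeys the same estimates as $\I$, with an extra factor $\|h\|_{\HH_T}$. The proof
of Theorem~\ref{moments} therefore applies when $X^0$ is bounded and globally
$\gamma_0$-H\"older. It shows that $\Phi^h$ exists, is unique and is continuous. It
also shows that, on bounded subsets of $\HH_T$, the map $h\mapsto\Phi^h$ is bounded
in $\mathcal C^\alpha$ for $\alpha<\gamma_0\wedge\gamma_*$ and Lipschitz for the
uniform norm.

In Case II, \eqref{split}, \eqref{GZ} and Lemma~\ref{R}(a) give, for such $h$,
\[
\sup_x|D_z\Phi^h(t,x)|^2\lesssim|z|^{2\kappa}+\int_0^t\sup_x|D_z\Phi^h(s,x)|^2ds .
\]
By Gronwall's lemma and Lemma~\ref{time}, $\Phi^h$ is then bounded in
$\mathcal C^\kappa$. In both cases, \eqref{interp} shows that $h\mapsto\Phi^h$ is
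continuous with values in $\EE^\omega$.

Next we localize. Suppose that $K\subset\{|x|\le L\}$, and let
\[
\mathcal K=\{(t,x):0\le t\le T,\ |x|\le L+T-t\}.
\]
The backward light cone of each point of $\mathcal K$ lies in $\mathcal K$. Take
$\chi\in\mathcal C_c^\infty(\R^3)$ equal to $1$ on $\{|x|\le L+T\}$. Replacing $X^0$
by $\chi X^0$ changes neither $u$ nor $\Phi^h$ on $\mathcal K$. Remark~\ref{unb} and
Kolmogorov's criterion now prove Theorem~\ref{main}(i).

Take also $\chi_m\in\mathcal C_c^\infty(\R)$ equal to $1$ on $[-m,m]$. Replace
$\sigma(a)$ and $b(a)$ by $\chi(y)\chi_m(a)\sigma(a)$ and $\chi(y)\chi_m(a)b(a)$.
Stop the old and the new solution when either of them reaches the level $m$ in
absolute value in $\mathcal K$. By \eqref{GZ} and Gronwall's lemma, they agree on
$\mathcal K$ up to that time. The same holds for $\Phi^h$. Consequently the old and
new laws coincide on the open set $\{g:\sup_{\mathcal K}|g|<m\}$, and so do the old
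and new families $\{\Phi^h\}$. These open sets exhaust $\EE^\omega(\mathcal K)$.
Theorem~\ref{riesz}(i) thus follows from Theorem~\ref{critical}.

Restriction to a smaller compact set is continuous, and the support of a continuous
image of a law is the closure of the image of its support. It is therefore enough to
prove parts (ii) in $\EE^\omega(Q)$, assuming that $X^0,\sigma,b$ satisfy (H1) and
(H2). Let $\mathcal S$ be the support of the law of $u$ in that space, and let
$\mathcal S_0$ be the closure of $\{\Phi^h:h\in\HH_T\}$.

For a control $k$, let $u[k]$ and $\Phi[k]$ be the solutions of \eqref{eq} with
$B=0$ and with $A=\sigma$ and $A=0$, respectively. We call $k$ \emph{simple} if
$k(s)=f\star h(s)$, where $h(s)=\sum_{i=1}^na_i(s)\varphi_i$, the $\varphi_i$ belong
to $\mathcal C_c^\infty(\R^3)$, and the $a_i$ are bounded and predictable. In that
case $\J(Zk)=\langle\Psi_Z,h\rangle_{\HH_T}$, so $\Phi[k]=\Phi^h$. Moreover, by
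Girsanov's theorem and uniqueness in law, the laws of $u[k]$ and $u$ are equivalent.
Hence
\begin{equation}\label{simple}
\Phi[k]\in\mathcal S_0\quad\text{and}\quad u[k]\in\mathcal S\qquad\text{a.s.}
\end{equation}
for every simple control. Deterministic $h$ of the above form are dense in $\HH_T$.
So $\mathcal S=\mathcal S_0$ will follow from two claims:
\begin{itemize}
\item[(C1)] $u\in\mathcal S_0$ almost surely;
\item[(C2)] $\Phi[k]\in\mathcal S$ for every deterministic simple control $k$.
\end{itemize}
We shall use repeatedly that a limit in probability of random elements belongs a.s.\
to a closed set if these elements belong to it with probability tending to one.

\subsection{Non-degenerate noise}

Assume (h3)(a); this includes Case II. By Lemma~\ref{dense} and
Theorem~\ref{approx}, the statement \eqref{simple} holds for \emph{every} control.

For $\eta>0$, define the bounded Lipschitz functions
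\[
\sigma_\eta=\operatorname{sign}(\sigma)\,(|\sigma|-\eta)^+,\qquad
q=\frac{\sigma}{\max(\sigma^2,\eta^2/4)} .
\]
Then $|\sigma-\sigma_\eta|\le\eta$, and the Lipschitz constant of $\sigma_\eta$ is at
most that of $\sigma$. Also $\sigma q=1$ where $|\sigma|\ge\eta/2$. Let
$X=X_{\delta,\eta}$, $\delta>0$, solve \eqref{eq} with
\[
(A,B,k)=(0,\sigma_\eta,0)\quad\text{for (C1)},\qquad
(A,B,k)=(\sigma,-\sigma_\eta,k)\quad\text{for (C2)}.
\]
Let first $\delta\to0$ and then $\eta\to0$. By Theorem~\ref{approx}, $X$ converges in
probability to $u$ in the first case and to $\Phi[k]$ in the second. It thus suffices
to prove, for fixed $\eta$, that $X$ belongs to $\mathcal S_0$, respectively to
$\mathcal S$, with probability tending to one as $\delta\to0$.

By the stochastic Fubini theorem, $\vartheta_\delta*\I(B(X))=\J(F)$, where
\[
F(s,y)=\sum_j\int_0^s\big\langle\vartheta_\delta(s-s',y-*)B(X)(s',*),e_j\big\rangle_\HH\,W_j(ds').
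\]
The field $F$ is adapted, has a smooth version, and vanishes at $s=0$. Put
$\tilde k=q(X)F$. Since $k$ is smooth in space, Theorem~\ref{moments} holds for every
$\alpha<\gamma_0\wedge\gamma_*$. Using Theorem~\ref{critical} in Case II, we see that
$X\in\mathcal C^{\omega_1}$ a.s. Hence
$\sup_s\|\tilde k(s,\cdot)\|_{\omega_1}<\infty$ a.s.

Let $\Omega_\delta$ be the event that
\[
|\sigma(X)(s,y)-\sigma(X)(s',y')|\le\eta/2
\quad\text{whenever }|s-s'|\le\delta,\ |y-y'|\le\delta .
\]
By Theorem~\ref{moments}, $\PP(\Omega_\delta)\to1$. We claim that
\begin{equation}\label{divide}
F=\sigma(X)\tilde k\qquad\text{everywhere, a.s.\ on }\Omega_\delta .
\end{equation}
This is clear at points where $|\sigma(X)|\ge\eta/2$. At any other point $(s,y)$, the
field $B(X)$ vanishes on the support of $\vartheta_\delta(s-\cdot,y-*)$. By the local
property of the It\^o integral, $F$ vanishes a.s.\ at all rational points of this
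kind. By continuity it vanishes on the whole open set $\{|\sigma(X)|<\eta/2\}$, and
\eqref{divide} follows.

In case (C1), \eqref{divide} says that on $\Omega_\delta$ the path $X$ solves
$X=X^0+\J(\sigma(X)\tilde k+b(X))$. For each fixed sample point, $\tilde k$ is a
deterministic control. Hence $X\in\mathcal S_0$ a.s.\ on $\Omega_\delta$.

In case (C2), let $\tau_R$ be the infimum of the times $s$ at which
\[
\|\tilde k(s,\cdot)\|_{\omega_1}>R\qquad\text{or}\qquad
F(s,\cdot)\ne\sigma(X)(s,\cdot)\tilde k(s,\cdot),
\]
with $\tau_R=T$ if there is no such time. These times form an open set, so $\tau_R$
is a stopping time and $\tilde k1_{[0,\tau_R]}$ is a control. Up to time $\tau_R$,
the fields $X$ and $u[k+\tilde k1_{[0,\tau_R]}]$ satisfy the same equation. By
\eqref{GZ} and Gronwall's lemma they coincide up to that time. Thus
$X\in\mathcal S$ a.s.\ on $\{\tau_R=T\}$. On $\Omega_\delta$ we have $\tau_R=T$ for
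large $R$, so $X\in\mathcal S$ a.s.\ on $\Omega_\delta$.

This proves Theorem~\ref{riesz}(ii), and Theorem~\ref{main}(ii) under (h3)(a). \qed

\subsection{Arbitrary noise and smooth $\sigma$}

Assume (h3)(b), in Case I. After localization, $\sigma$ has a bounded Lipschitz
gradient. We use a truncated form of the delayed approximations of \cite{MS00,DS14}.
Take $\alpha=\alpha_0$, $\gamma\in(\alpha,\gamma_*)$ and
$\varepsilon=\frac12\min(\gamma-\alpha,1-\gamma)$. Fix a finite $N\le\dim\HH$, on
which the constants of Steps 1 and 2 may depend. Let $\delta=T/n$,
$\Delta_i=(i\delta,(i+1)\delta]$ and
\[
\xi_{j,i}=W_j(\Delta_i)1_{\{|W_j(\Delta_i)|\le\delta^{1/2-\varepsilon}\}},\qquad
w(s,y)=\delta^{-1}\sum_{j\le N}\xi_{j,i-1}(f\star e_j)(y),\quad s\in\Delta_i,\ i\ge1,
\]
with $w=0$ on $[0,\delta]$. The control $w$ is simple, and
$\|w(s)\|_{\mathcal C^1(\BB)}\lesssim\delta^{-1/2-\varepsilon}$.

Let $(A,k,\iota)=(0,0,1)$ for (C1) and $(A,k,\iota)=(\sigma,k,-1)$ for (C2). Consider
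\begin{align}
Y&=X^0+\I(A(Y))+\J\big(\sigma(Y)(k+\iota w)+b(Y)\big),\label{Y}\\
Y_N&=X^0+\I(A(Y_N))+\iota\,\I^{\Pi_N}(\sigma(Y_N))+\J\big(\sigma(Y_N)k+b(Y_N)\big),\label{YN}
\end{align}
where $\Pi_N$ projects onto the span of $e_1,\dots,e_N$. By \eqref{simple}, $Y$
belongs a.s.\ to $\mathcal S_0$, respectively to $\mathcal S$. We show that
$Y\to Y_N$ as $n\to\infty$, and then let $N$ grow.

\emph{Step 1: bounds uniform in $n$.} For $s\in\Delta_i$, let $Y^-(s,y)$ be the right
side of \eqref{Y} at $(s,y)$, with all time integrals stopped at $s^-=(i-1)^+\delta$.
It is $\mathcal G_{s^-}$-measurable. Put $d=Y-Y^-$ and
\[
\Gamma(t)=1+\sup_{s\le t}\big(\tn{Y(s)}+\tn{Y^-(s)}\big),
\]
which is finite for each $n$ by Theorem~\ref{moments}.

The integrals in $d(s,y)$ extend over a time interval of length at most $2\delta$.
The coefficients are bounded, and
$\delta^{3/2-\varepsilon}\le\delta^{1/2+\gamma}$ for $\delta\le1$. The conditional
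Burkholder inequality, \eqref{GZ} and \eqref{space} therefore give
\[
\mathbb E\big(|d(s,y)|^p\,\big|\,\mathcal G_{s^-}\big)^{1/p}\lesssim\delta^{1/2+\gamma},\qquad
\tn{d(s)}\lesssim\delta^{1/2+\gamma-\alpha}\,\Gamma(s).
\]
Since the gradient of $\sigma$ is Lipschitz,
\[
|D_z(\sigma(Y)-\sigma(Y^-))|\lesssim|D_zd|+|d|\,\big(|z|+|D_zY^-|\big).
\]
We estimate the product by conditioning on $\mathcal G_{s^-}$, and obtain
\begin{equation}\label{rem}
\tn{(\sigma(Y)-\sigma(Y^-))(s)\,w(s)}\lesssim\delta^{\gamma-\alpha-\varepsilon}\,\Gamma(s).
\end{equation}

The remaining term $\J(\sigma(Y^-)w)(t,x)$ is the sum over $j\le N$ of
\begin{equation}\label{mart}
\sum_{i\ge1}\xi_{j,i-1}\,\delta^{-1}\int_{\Delta_i}g^-(s)\,ds,\qquad
g^-(s)=\big[G(t-s)\star\big(\sigma(Y^-)(s)\,f\star e_j\big)\big](x).
\end{equation}
The variable $\xi_{j,i-1}$ is centred and independent of $\mathcal G_{(i-1)\delta}$,
and $g^-(s)$ is $\mathcal G_{(i-1)\delta}$-measurable for $s\in\Delta_i$. Hence
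\eqref{mart} is a martingale transform. By Burkholder's inequality, its $L^p$ norm is
at most $C(\int_0^T\|g^-(s)\|_p^2ds)^{1/2}$. The same bound applies to its increments
in $(t,x)$, with $g^-$ replaced by its increments. The increment of $g^-(s)$ between
$\zeta$ and $\zeta'$ has $L^p$ norm $O(|\zeta-\zeta'|^\alpha\Gamma(s))$.

These estimates also hold for the stopped integrals in $Y^-$. Together with
\eqref{space} and \eqref{rem}, they give
$\Gamma(t)^2\le C+C\int_0^t\Gamma(s)^2ds$. Thus $\Gamma(T)\lesssim1$, and with
\eqref{timeinc} we get $\|Y(\zeta)-Y(\zeta')\|_p\lesssim|\zeta-\zeta'|^\alpha$,
uniformly in $n$.

\emph{Step 2: the limit $n\to\infty$.} Define $g$ as $g^-$, with $Y$ in place of
$Y^-$. Then
\[
\|g(s)-g(s')\|_2\lesssim|s-s'|^\alpha,\qquad
\|g(s)-g^-(s)\|_2\lesssim\delta^{1/2+\gamma},\qquad g(T)=0 .
\]
The differences $W_j(\Delta_i)-\xi_{j,i}$ are centred, with variance $o(\delta)$. So
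replacing $\xi_{j,i-1}$ by $W_j(\Delta_{i-1})$ changes \eqref{mart} by $o(1)$ in
$L^2$. The resulting sum is $\int_0^T\bar g\,dW_j$, where $\bar g$ equals
$\delta^{-1}\int_{\Delta_i}g^-$ on $\Delta_{i-1}$ and vanishes on the last interval.
This integrand is predictable, and $\|\bar g(s)-g(s)\|_2\lesssim\delta^\alpha$. In
view of \eqref{rem},
\[
\sup_\zeta\big\|\J(\sigma(Y)w)(\zeta)-\I^{\Pi_N}(\sigma(Y))(\zeta)\big\|_2\longrightarrow0 .
\]
By Gronwall's lemma, $\sup_\zeta\|Y(\zeta)-Y_N(\zeta)\|_2\to0$. The proof of
Theorem~\ref{moments} applies to \eqref{YN}, uniformly in $N$. As in the proof of
Theorem~\ref{approx}, we deduce that $Y\to Y_N$ in probability in $\EE^\rho(Q)$.

\emph{Step 3: removing the projection.} Let $X$ solve \eqref{YN} with the identity in
place of $\Pi_N$. Thus $X=u$ for (C1) and $X=\Phi[k]$ for (C2). If $\HH$ has finite
dimension, we take $N=\dim\HH$ and are done. Otherwise,
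$\|\I^{1-\Pi_N}(\sigma(X))(\zeta)\|_2\to0$ for each $\zeta$, by dominated
convergence. This convergence is uniform on $Q$, by \eqref{space} and
\eqref{timeinc}. Gronwall's lemma and \eqref{interp} give $Y_N\to X$ in probability
in $\EE^\rho(Q)$. This proves (C1) and (C2), and completes the proof of
Theorem~\ref{main}(ii). \qed

\begin{remark}
The localization in Section~\ref{red} uses the global Lipschitz property only to
ensure that $u$ and $\Phi^h$ are continuous on $\mathcal K$. Parts (i) and (ii) of
both theorems therefore hold for locally Lipschitz coefficients whenever $u$ does not
explode on $\mathcal K$, with $h$ restricted to those elements for which $\Phi^h$
does not explode there. Criteria for non-explosion are given in \cite{MS21,HT26}.
\end{remark}

\section{Auxiliary results}\label{s4}

The first lemma uses the wave equation to convert regularity in space into
regularity in time. Here $\|\cdot\|$ is the norm of $L^p(\Omega;\HH_T)$, and
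deterministic $Z$ are allowed.

\begin{lemma}\label{time}
Let $0<\alpha<1$ and $\alpha\le\gamma+1/2$, with $\gamma$ as in \eqref{G}. Suppose
that
\[
\sup_{s,y}\|Z(s,y)\|_p\le a,\qquad
\|\Psi_Z(t,x+z)-\Psi_Z(t,x)\|\le a|z|^\alpha\quad\text{for all }t\le T,\ x,z\in\R^3 .
\]
Then $\|\Psi_Z(t,x)-\Psi_Z(t',x)\|\lesssim a|t-t'|^\alpha$ for all $t,t'\le T$.
\end{lemma}

\begin{proof}
Let $\varphi\in\mathcal C_c^\infty(\R^3)$ have integral one, and let
$\psi=(\partial_tG)(1)\star\varphi$. Then $\psi$ is smooth, has compact support and
has integral one. For $0<h\le T$, set $\varphi_h=h^{-3}\varphi(\cdot/h)$ and
$\psi_h=h^{-3}\psi(\cdot/h)$. We have
$\mathcal F\psi_h(\xi)=\cos(h|\xi|)\mathcal F\varphi_h(\xi)$. The addition formula
for the sine gives, for all real $t$,
\[
\varphi_h\star[G(t+h)+G(t-h)]-2\psi_h\star G(t)=\varphi_h\star G(h-|t|).
\]
Use this identity at time $t-s$ and multiply by $Z(s)$. Writing $\Psi=\Psi_Z$, we
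obtain from \eqref{GZ}, for $t+h\le T$,
\[
\big\|\varphi_h\star[\Psi(t+h)+\Psi(t-h)](x)-2\psi_h\star\Psi(t)(x)\big\|\lesssim ah^{\gamma+1/2}.
\]
By assumption, removing the convolutions produces an error $O(ah^\alpha)$. Hence
\[
\|\Psi(t+h,x)+\Psi(t-h,x)-2\Psi(t,x)\|\lesssim ah^\alpha .
\]
For $t\le T$, put $d(h)=\Psi(t,x)-\Psi(t-h,x)$. The last bound says that
$\|d(h)-\frac12d(2h)\|\lesssim ah^\alpha$. Iterating until $2^Jh\in(T/2,T]$, as in
Marchaud's inequality, we get
\[
\|d(h)\|\lesssim a\sum_{j<J}2^{-j}(2^jh)^\alpha+a2^{-J}\lesssim ah^\alpha .\qedhere
\]
\end{proof}

\begin{lemma}\label{R}
Let $f$ be the Riesz kernel, $0<a\le T$ and $\nu=G(a,x-*)Y$.
\begin{itemize}
\item[\textup{(a)}]
$\|(\tau_z-1)\nu\|_{L^p(\Omega;\HH)}\lesssim|z|^\kappa\sup_y\|Y(y)\|_p$.
\item[\textup{(b)}] $\|\nu\|_\HH^2\lesssim a^{2\kappa}\int_{S^2}|Y(x+a\nn)|^2d\nn$.
\item[\textup{(c)}] If $\Pi$ has Fourier multiplier $1_{\{|\xi|\le\Lambda\}}$, then
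$\|(1-\Pi)\nu\|_{L^p(\Omega;\HH)}\lesssim\Lambda^{-\kappa}\sup_y\|Y(y)\|_p$.
\item[\textup{(d)}] Let $|Y|\le1$, $\|\varphi\|_{L^2(S^2)}\le1$, $s\le T$ and
$|z|\le1$. Then
\[
\Big\|(\tau_z-1)\int_{S^2}\varphi(\nn)\,G(s,x+a\nn-*)Y\,d\nn\Big\|_\HH^2
\lesssim a^{-1}|z|^{2\kappa+\beta\wedge1}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) We argue as in \cite{DaS09,HHN14}. By \eqref{GG} and Minkowski's inequality, the
square of the left side is at most $\sup_y\|Y(y)\|_p^2$ times
\[
\int_{\R^3}\frac{|2f(w)-f(w+z)-f(w-z)|}{8\pi|w|}\,dw=C|z|^{2-\beta}.
\]
The integral converges because $0<\beta<2$, and the equality follows by scaling.

(b) Use $2|Y(y)Y(y')|\le|Y(y)|^2+|Y(y')|^2$ and
$\int_{S^2}|\nn-\nn'|^{-\beta}d\nn'<\infty$.

(c) For $|\xi|\ge\Lambda$, the mean of $|e^{iz\cdot\xi}-1|^2$ over
$\{|z|\le1/\Lambda\}$ is bounded below by a positive constant. So
$\|(1-\Pi)\nu\|_\HH^2$ is at most a constant times the mean of
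$\|(\tau_z-1)\nu\|_\HH^2$ over this ball. Now apply (a).

(d) Let $\nu_\varphi$ be the image of $\varphi(\nn)\,d\nn$ under
$\nn\mapsto x+a\nn$. The integral in the statement is $Y\psi$, where
$\psi=G(s)\star\nu_\varphi$. The dual form of \eqref{trace} with $\lambda=1$ gives
$\|\psi\|_{L^2}^2\lesssim\|\nu_\varphi\|_{W^{-1,2}}^2\lesssim a^{-1}$. Also
$\|\psi\|_{L^1}\le T$. We have to estimate
\[
\int|e^{iz\cdot\xi}-1|^2|\xi|^{\beta-3}|\mathcal F(Y\psi)(\xi)|^2\,d\xi .
\]
The region $|\xi|\le1$ contributes $O(|z|^2)$, by the $L^1$ bound. For $|\xi|>1$ the
weight is $O(|z|^{2\wedge(3-\beta)})$, and we use Plancherel's identity. Finally,
$2\wedge(3-\beta)=2\kappa+\beta\wedge1$.
\end{proof}

\begin{lemma}\label{dense}
Assume \textup{(h3)(a)}. Every control $k$ is the uniform limit of simple controls
that satisfy \textup{(H3)} with a common bound.
\end{lemma}

\begin{proof}
We first check that $\{f\star\varphi:\varphi\in\mathcal C_c^\infty\}$ is dense in
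$\mathcal C^1(\BB)$. A continuous linear form on $\mathcal C^1(\BB)$ is determined by
a distribution $\nu$ supported in $\BB$. If it annihilates this set, then
$\int\mathcal F\nu\,\overline{\mathcal F\varphi}\,d\mu=0$ for all $\varphi$. The
continuous function $\mathcal F\nu$ then vanishes on the support of $\mu$, and
$\nu=0$ by (h3)(a). Density follows from the Hahn--Banach theorem.

Extend $k(s,\cdot)$ to $\R^3$ by composing with the nearest-point projection onto
$\BB$. Let $\phi_n$ be a smooth compactly supported approximate identity. Then
$k\star\phi_n\to k$ uniformly, and the $\omega_1$-norm does not increase. Now fix
$n$. For a fine partition $(O_i)$ of a bounded neighbourhood of $\BB$ and points
$y_i\in O_i$, the finite sum
\[
\sum_i\Big(\int_{O_i}k(s,y)\,dy\Big)\,\phi_n(\cdot-y_i)
\]
is within $1/n$ of $k(s)\star\phi_n$ in $\mathcal C^1(\BB)$. This holds uniformly in
$s$ and in the sample point, because $k$ is bounded. Replace each
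$\phi_n(\cdot-y_i)$ by a function $f\star\varphi_i$ that is close enough to it in
$\mathcal C^1(\BB)$. The result is a simple control within $2/n$ of $k\star\phi_n$ in
$\mathcal C^1(\BB)$, whose norm dominates the $\omega_1$-norm.
\end{proof}

We end with the optimality statements. They rely on four classical facts about
Gaussian processes: the zero--one law, Fernique's theorem, Sudakov's minoration and
the concentration inequality (see \cite{LT91}).

\begin{proof}[Proof of Theorems~\ref{main}(iii) and \ref{riesz}(iii)]
Here $u$ is a centred Gaussian field, and
\begin{equation}\label{cov}
\mathbb E\big[D_zu(T,x)D_zu(T,x')\big]
=\int e^{i(x-x')\cdot\xi}\,|e^{iz\cdot\xi}-1|^2
\Big(\frac T2-\frac{\sin(2T|\xi|)}{4|\xi|}\Big)\frac{\mu(d\xi)}{|\xi|^2}.
\end{equation}
Suppose that $u\in\mathcal C^{\rho'}$ with positive probability. By the zero--one law
and Fernique's theorem, $\mathbb E|D_zu(T,x)|^2\lesssim|z|^{2\rho'}$ for small $z$.
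Averaging \eqref{cov} with $x=x'$ over $|z|\le r$ gives, for small $r$,
\[
\int_{|\xi|\ge1/r}|\xi|^{-2}\mu(d\xi)\lesssim r^{2\rho'}.
\]
Summing over dyadic shells shows that the integral in \eqref{gstar} is finite for all
$\gamma<\rho'\wedge1$. The last bound also forces $\rho'\le1$, unless $u(T,\cdot)$ is
constant on a ball. This proves Theorem~\ref{main}(iii) for $\gamma_*<1$. If
$\gamma_*=1$, the same conclusion holds for the time increments: by the formula for
their variance, $\mathbb E|u(T,x)-u(T-r,x)|^2\ge cr^2$ for small $r$, since
$\mu\ne0$. By Fernique's theorem this excludes every $\rho'>1$.

Now let $f$ be the Riesz kernel and $z=(r,0,0)$. Choose at least $cr^{-1/2}$ points
$x_i$ in a ball inside $K$, at mutual distances at least $\sqrt r$, with
$x_i+z\in K$. Put $g_i=r^{-\kappa}D_zu(T,x_i)$. After the change of variable
$\xi\mapsto\xi/r$ in \eqref{cov}, dominated convergence gives
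\[
\mathbb E[g_ig_j]=C\int e^{i(x_i-x_j)\cdot\xi/r}\,|e^{i\xi_1}-1|^2|\xi|^{\beta-5}d\xi+o(1)
\]
as $r\to0$, uniformly in $i,j$. The function $|e^{i\xi_1}-1|^2|\xi|^{\beta-5}$ is
integrable. Hence the variances tend to a positive constant. By the
Riemann--Lebesgue lemma, the covariances for $i\ne j$ tend to zero uniformly.
Sudakov's minoration and Gaussian concentration then give $c'>0$ such that
\[
\PP\Big(\max_i|D_zu(T,x_i)|\ge c'\omega_\beta(r)\Big)\longrightarrow1\qquad(r\to0).
\]
If $\omega_\beta/\omega$ does not tend to $0$, there is a sequence $r_n\to0$ with
$\omega(r_n)\le C\omega_\beta(r_n)$. Almost surely, the event above occurs for
infinitely many $r_n$. Therefore $u\notin\EE^\omega([0,T]\times K)$ almost surely.
\end{proof}

\end{document}
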